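\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{notation}[lem]{Notation}
\def\G{\Gamma}
\def\mz{{\mathbb Z}}
\def\K{{\mathbf K}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Valencies of $m$-graphical regular representations]{The valencies of the $m$-graphical regular representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $m$-\emph{graphical regular representation} ($m$-GRR) of a group $G$ is a regular graph whose automorphism group is isomorphic to $G$ and is semiregular with $m$ orbits on vertices. Du, Feng and Spiga determined the finite groups having an $m$-GRR. We determine, up to a logarithmic term, which valencies occur. Let $w(G)$ be the least valency of a connected Cayley graph of $G$, and let $3\le k<m|G|/2$ with $km|G|$ even. An $m$-GRR of valency $k$ can exist only if $m(k-2)\ge w(G)-2$. We prove that one exists whenever $m(k-2)\ge w(G)+C\log k$, where $C$ is an absolute constant, unless $m=1$ and $G$ is abelian of exponent greater than $2$ or generalized dicyclic. For every $m$, this is best possible apart from the value of $C$. For instance, a finite $d$-generated group with a GRR has one of valency at most $2d+O(\log (d+1))$.
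\end{abstract}

\maketitle

\section{Introduction}

In this paper groups and graphs are finite, graphs are simple and undirected, and logarithms are to base $2$. A permutation group is \emph{semiregular} if only its identity fixes a point. Given a positive integer $m$, an \emph{$m$-graphical regular representation} ($m$-GRR) of a group $G$ is a regular graph $\G$ such that $\Aut(\G)$ is isomorphic to $G$ and is semiregular with $m$ orbits on the vertices. A $1$-GRR is called a GRR.

Abelian groups of exponent greater than $2$ and generalized dicyclic groups have no GRR. By the work of many authors, concluded by Godsil~\cite{Godsil}, there are just thirteen other groups without one. Du, Feng and Spiga~\cite[Theorem~1.1]{DFS} extended this classification to every $m$, and found that only finitely many pairs $(m,G)$ with $m\ge2$ are exceptional. Later work treats multipartite representations~\cite{DFXY,MS} and asymptotic enumeration~\cite{GSX,XZ}.

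Much less is known when the valency is prescribed. Frucht~\cite{Frucht} realized every group by a cubic graph; if $d=d(G)$ is the least number of generators of $G$, the current forms of his construction have $2d+O(1)$ orbits, see~\cite{AGW}. GRRs of prescribed valency have been found in special families, notably among simple groups, see Xia~\cite{Xia} and the references therein. The closest general result that we know is due to Leemann and de la Salle~\cite{LS}, and it applies to infinite groups too. If $G$ is neither abelian nor generalized dicyclic and has an element of order at least $(2d)^{36}$, then $G$ has a GRR of valency at most $32d^6$. Under further hypotheses on $G$, they lower this to $18d^2+84d$.

We consider all groups, all $m$ and all valencies. Let $w(G)$ be the least cardinality of an inverse-closed generating set of $G$, so that $d(G)\le w(G)\le 2d(G)\le 2\log|G|$. The complement of an $m$-GRR is an $m$-GRR, and accordingly we set
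\[k^*:=\min\{k,\ m|G|-1-k\}.\]
Our main results are the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $G$ be a finite group and let $m,k$ be positive integers such that $km|G|$ is even, $k^*\ge3$ and
\[m(k^*-2)\ge w(G)+C\log k^*.\]
Then $G$ has an $m$-$\mathrm{GRR}$ of valency $k$, unless $m=1$ and $G$ is abelian of exponent greater than $2$ or generalized dicyclic.
\end{theorem}

\begin{theorem}\label{converse}
Suppose that $m|G|\ge3$ and that $G$ has an $m$-$\mathrm{GRR}$ of valency $k$. Then $km|G|$ is even, $k^*\ge3$ and
\[m(k^*-2)\ge w(G)-2.\]
If $G$ is an elementary abelian $2$-group of order at least $4$, then moreover $m(k^*-2)>w(G)+\log k^*-4$.
\end{theorem}

Given any $m\ge1$ and $k\ge4$, the group $\mz_2^w$ with $w=\lceil m(k-2)-\log k+4\rceil$ satisfies the first three conditions of Theorem~\ref{converse} and violates the last. So, for each $m$, the term $C\log k^*$ has the right order of magnitude. We record two consequences.

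\begin{cor}\label{least}
If $m|G|\ge3$ and $G$ has an $m$-$\mathrm{GRR}$, then the least valency $\kappa$ of an $m$-$\mathrm{GRR}$ of $G$ satisfies
\[2+\frac{w(G)-2}{m}\le\kappa\le4+\frac{w(G)+O(\log(2+w(G)/m))}{m}.\]
In particular, for $m=1$ we have $w(G)\le\kappa\le w(G)+O(\log(2+w(G)))$.
\end{cor}

\begin{cor}\label{all}
If $m\ge w(G)+2C$, then $G$ has an $m$-$\mathrm{GRR}$ of valency $k$ if and only if $3\le k\le m|G|-4$ and $km|G|$ is even.
\end{cor}

Taking $k$ near $m|G|/2$, Theorem~\ref{main} recovers the classifications in~\cite{DFS,Godsil} up to finitely many pairs $(m,G)$, and its proof uses neither. We do not compute $C$, so we do not recover the lists of small exceptions. No computer calculation is involved. The classification of finite simple groups enters through Proposition~\ref{pyber}.

Several ideas come from earlier work. Recognizing edges by planting triangles on them, and separating the recognition of a generator from that of its direction, are the methods of~\cite{LS}, the former originating in work of de la Salle and Tessera. Lemma~\ref{near} is a quantitative finite analogue of a theorem of Banakh and Protasov~\cite{BP}. Sutherland~\cite[Section~2]{Sutherland} combines that theorem with square roots to control common neighbors in Cayley graphs of infinite groups, and Lemma~\ref{step} is closely related to his insertion lemma.

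Section~\ref{sec2} contains notation and preliminaries. In Section~\ref{sec3} we show that logarithmically many extra elements make a suitable smallest generating set rigid. Theorem~\ref{main} is proved for $m$ large compared with $\log k$ in Section~\ref{sec4}, and for the remaining $m$ in Section~\ref{sec5}. Theorem~\ref{converse} and the corollaries are proved in Section~\ref{sec6}.

\section{Notation and Preliminaries}\label{sec2}

\subsection{Notation}
Implied constants are absolute unless indicated by a subscript. For $T\subseteq G$ we write $T^\pm:=T\cup T^{-1}$. A \emph{Cayley subset} is an inverse-closed subset of $G\setminus\{1\}$. A subset $B$ of $G$ is \emph{independent} if $b\notin\langle B\setminus\{b\}\rangle$ for each $b\in B$. Choosing one element from each inverse pair of a generating Cayley subset of cardinality $w(G)$ gives an independent set. A non-abelian group is \emph{generalized dicyclic over $A$} if $A$ is an abelian subgroup of index $2$ inverted by an element of order $4$ outside $A$. A graph is \emph{asymmetric} if its automorphism group is trivial.

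As in~\cite{DFS}, $g_i$ stands for $(g,i)\in G\times\{0,\ldots,m-1\}$, and the sets $G_i:=G\times\{i\}$ are the \emph{blocks}. A \emph{$G$-graph} is a graph on $G\times\{0,\ldots,m-1\}$, not necessarily regular, invariant under right multiplication by $G$. Its edge set is a union of \emph{edge orbits}
\[[i,j,t]=[j,i,t^{-1}]:=\{\{g_i,(tg)_j\}\mid g\in G\}.\]
We call $t$ and $t^{-1}$ the \emph{labels} of this orbit, and we let $T^{i,j}$ be the set of $t$ for which $[i,j,t]$ is present. Each triangle gives a relation $t_3t_2t_1=1$ among labels. A \emph{half orbit} is an orbit $[i,i,t]$ with $t$ an involution. The \emph{parity} of a $G$-graph is its number of half orbits modulo $2$. It is also the parity of the sum of the valencies of $1_0,\ldots,1_{m-1}$.

For an edge orbit $e$, let $\nu(e)$ be the number of copies of the complete graph $\K_5$ containing a given edge of $e$. We say that $e$ is \emph{exposed} if some triangle has exactly one edge in $e$. Each vertex is on at most two edges of $e$. Hence, if $e$ is not exposed, its edges lie in at most two triangles each, and so
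\begin{equation}\label{exposed}
\nu(e)=0\quad\text{whenever $e$ is not exposed.}
\end{equation}

Let $f$ be a permutation of $G$. A subset $T$ of $G$ is \emph{$f$-invariant} if $f(Tg)=Tf(g)$ for every $g\in G$. Unions, intersections, differences, inverses and products of $f$-invariant sets are $f$-invariant. Thus
\[K_f:=\{t\in G\mid f(tg)=tf(g)\text{ for all }g\in G\}\]
is a subgroup, all of whose subsets are $f$-invariant. If $K_f=G$, then $f$ is a right multiplication. If $g_i\mapsto f(g)_i$ is an automorphism of a $G$-graph, then all of its sets $T^{i,j}$ are $f$-invariant.

Finally, consider a word in some variables, their inverses and elements of $G$. We call it \emph{linear} if some variable occurs exactly once, counting occurrences of its inverse. If the variables are chosen independently and uniformly from $U\subseteq G$, a linear word takes the value $1$ with probability at most $1/|U|$.

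\subsection{Preliminaries}
Besides the Chevalley--Warning theorem, Chernoff's inequality and Dedekind's description of the groups with all subgroups normal, we use three results.

\begin{prop}[Pyber~\cite{Pyber}]\label{pyber}
There is $\varepsilon>0$ such that every group of order $n$ has an abelian subgroup of order at least $2^{\varepsilon\sqrt{\log n}}$.
\end{prop}

\begin{prop}[McKay and Wormald~\cite{MW}; Kim, Sudakov and Vu~\cite{KSV}]\label{ksv}
If $n$ is sufficiently large, $3\le k\le n-4$ and $kn$ is even, then there is an asymmetric $k$-regular graph on $n$ vertices.
\end{prop}

\begin{prop}[{Leemann and de la Salle~\cite[Theorem~7]{LS}}]\label{ls}
Let $L=\langle S\rangle$ be neither abelian nor generalized dicyclic, and let $S^{\le3}$ be the set of non-identity products of at most three elements of $S^\pm$. If $f$ is a permutation of $L$ and $\{y\}^\pm$ is $f$-invariant for every $y\in S^{\le3}$, then $f$ is a right multiplication.
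\end{prop}

The next lemma lets us apply Proposition~\ref{ls} with $S$ of bounded size.

\begin{lem}\label{four}
If $G$ is neither abelian nor generalized dicyclic, then the same is true of some subgroup generated by at most four elements.
\end{lem}
\begin{proof}
Suppose not. If all subgroups of $G$ are normal, then $G=Q_8\times\mz_2^n\times O$ with $O$ abelian of odd order. For an odd prime $p$, the group $Q_8\times\mz_p$ is not generalized dicyclic. So $O=1$ and $G$ is generalized dicyclic, a contradiction.

Hence some $a\in G$ does not normalize some $\langle x\rangle$. In a generalized dicyclic group over $A$, all subgroups of $A$ are normal, and all elements outside $A$ invert $A$ and have the same square. Applying this to $\langle x,a\rangle$ and replacing $a$ by $xa$ if necessary, we may assume that $x$ has order $4$ and inverts $a$. As $a^{-1}xa=xa^2$, we have $a^2\notin\langle x\rangle$. For any $g,h\in G$, the group $D:=\langle x,a,g,h\rangle$ is generalized dicyclic over some $A$. Here $x\notin A$, and $a\in A$ because $a^2\ne x^2$. Since $a^2\neq1$, we get $A=\mathbf C_D(a)$. As $g,h$ are arbitrary, $\mathbf C_G(a)$ is abelian, has index $2$ and is inverted by $x$, a contradiction.
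\end{proof}

\begin{lem}\label{near}
Let $A$ be an abelian subgroup of $G$, let $F\subseteq G$, and let $\omega_1,\ldots,\omega_n$ be words of the form $gx^{\pm1}g'x^{\pm1}g''$ with $g,g',g''\in G$. There is $U\subseteq A$ with $1\in U$ and $|U|\ge|A|/(2|F|+1)^n$ such that, for every $x\in UU^{-1}$ and every $i$,
\[\omega_i(x)\in F\quad\text{implies}\quad\omega_i(x)=\omega_i(1).\]
\end{lem}
\begin{proof}
Since $A$ is abelian, $y\mapsto x^{\pm1}yx^{\pm1}$ defines an action of $A$ on $G$ for each choice of signs. So the fibers of $\omega_i$ on $A$ are the cosets of a subgroup $A_i$, and the implication fails on at most $|F|$ cosets, all different from $A_i$. The Cayley graph of $A/A_i$ defined by these cosets and their inverses has a proper coloring with $2|F|+1$ colors. Pull the $n$ colorings back to $A$, take a largest set on which all of them are constant, and translate it to contain $1$.
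\end{proof}

\section{Smallest generating sets}\label{sec3}

For a subset $I$ of $G$, we let $t_I$ denote the product of its elements in some fixed order.

\begin{lem}\label{geodesic}
Let $B\subseteq G$ be independent, let $I\subseteq B$ and let $f$ be a permutation of $G$. If $B^\pm$ is $f$-invariant and $t_I\in K_f$, then $I^\pm$ is $f$-invariant.
\end{lem}
\begin{proof}
In the Cayley graph defined by $B^\pm$, the word $t_I$ describes a path of length $|I|$ from $g$ to $t_Ig$. Its image under $f$ joins $f(g)$ to $t_If(g)$, and so expresses $t_I$ as a product of $|I|$ elements of $B^\pm$. For each $b\in I$, one of $b,b^{-1}$ occurs in this product, since otherwise $b\in\langle B\setminus\{b\}\rangle$. Hence all the factors lie in $I^\pm$. Every edge with label in $I^\pm$ is on such a path, and the lemma follows.
\end{proof}

Lemma~\ref{geodesic} separates the inverse pairs of a generating set using logarithmically many products. To separate each generator from its inverse at the same cost, the generators have to be chosen carefully.

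\begin{prop}\label{rigid}
Every group $G$ has a generating Cayley subset $S$ with $|S|=w(G)$ and a subset $M$ with $|M|=O(\log(2+w(G)))$ such that the following holds. If $f$ is a permutation of $G$, $S$ is $f$-invariant and $M\subseteq K_f$, then $K_f=G$.
\end{prop}
\begin{proof}
Call two $n$-tuples in $G$ \emph{equivalent} if one arises from the other by an automorphism of the free group of rank $n$. Equivalent tuples generate the same subgroup. An element is \emph{primitive} for a tuple if it is an entry of an equivalent tuple. To \emph{extract} it is to pass to that tuple and remove this entry. An element primitive for the shorter tuple was primitive for the original one.

For a tuple $(s_1,\ldots,s_n)$, every non-empty product of distinct entries is primitive, and the set of primitive elements is closed under conjugation by $\langle s_1,\ldots,s_n\rangle$. So their squares generate a normal subgroup with elementary abelian quotient. In other words,
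\begin{equation}\label{squares}
\text{the squares of the primitive elements generate all squares and commutators of }\langle s_1,\ldots,s_n\rangle.
\end{equation}

Start with a generating Cayley subset $J\cup\{s_1,\ldots,s_n\}^\pm$ of cardinality $w(G)=|J|+2n$, where $J$ is its set of involutions. By minimality, for any tuple equivalent to $(s_1,\ldots,s_n)$, the entries have order greater than $2$ and form with $J$ an independent generating set. We empty the tuple by extractions in three stages, building $M$ as we go.

\smallskip
\noindent\textsc{Stage 1.} For as long as possible, extract elements $u_1,u_2,\ldots,u_a$ with $u_i^2\notin\langle u_1,\ldots,u_{i-1}\rangle$. Put $u_1\cdots u_a$ in $M$. Let $L$ be the subgroup generated by the remaining tuple. By~\eqref{squares}, $\langle u_1,\ldots,u_a\rangle$ contains all squares and commutators of $L$.

\smallskip
\noindent\textsc{Stage 2.} For as long as possible, extract elements $v$ such that $v^2$ is not a central involution of $L$. A non-central element commutes with at most half of $L$. So we may greedily choose a set $M_0\subseteq L$ of $O(\log(2+n))$ elements such that each of these $v^2$ which is not central in $L$ fails to commute with some member of $M_0$. Put $M_0$ in $M$.

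\smallskip
\noindent\textsc{Stage 3.} Now all primitive elements square to central involutions of $L$. In one \emph{round}, extract elements $p_1,\ldots,p_\ell$ with $p_i^2\notin\langle p_1^2,\ldots,p_{i-1}^2\rangle$ for as long as possible, and put $p_1\cdots p_\ell$ in $M$. Let $(z_1,\ldots,z_r)$ be the remaining tuple and let $E:=\langle p_1^2,\ldots,p_\ell^2\rangle\cong\mz_2^\ell$. By~\eqref{squares}, all $z_i^2$ and $[z_i,z_j]$ lie in the central subgroup $E$ of $L$. Hence, for $(e_1,\ldots,e_r)\in\{0,1\}^r$,
\[(z_1^{e_1}\cdots z_r^{e_r})^2=\prod_i(z_i^2)^{e_i}\prod_{i<j}[z_i,z_j]^{e_ie_j}.\]
The right side is given by $\ell$ polynomials of degree at most $2$ over $\mathbb F_2$. Their only common zero is $(0,\ldots,0)$, since primitive elements have order greater than $2$. The Chevalley--Warning theorem gives $r\le2\ell$. So a round removes at least a third of the entries, and $O(\log(2+n))$ rounds empty the tuple.

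\smallskip
Let $B$ consist of $J$ and all extracted elements, and let $S:=B^\pm$. Give the elements of $B$ distinct binary strings of length $O(\log(2+|B|))$. For each position, put $t_I$ in $M$, where $I$ is the set of elements with digit $1$ in that position.

Let $f$ be as in the statement. By Lemma~\ref{geodesic}, $\{b\}^\pm$ is $f$-invariant for every $b\in B$. In particular $J\subseteq K_f$. The image under $f$ of a path spelling $u_1\cdots u_a$ gives an equation $u_1^{\epsilon_1}\cdots u_a^{\epsilon_a}=u_1\cdots u_a$ with $\epsilon_i=\pm1$. If $i$ were the largest index with $\epsilon_i=-1$, we would get $u_i^2\in\langle u_1,\ldots,u_{i-1}\rangle$. So all signs are positive, wherever the path starts, and every $u_i$ lies in $K_f$. The elements of a round of Stage~3 lie in $K_f$ for the same reason, because
\[p_1^{\epsilon_1}\cdots p_\ell^{\epsilon_\ell}=p_1\cdots p_\ell\prod_{\epsilon_i=-1}p_i^2.\]

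Finally, let $v$ come from Stage~2 and suppose that $f(vg)=v^{-1}f(g)$ for some $g$. As $f$ is injective, $f(v^2g)=v^{-2}f(g)$. By Stage~1 we have $v^2\in K_f$, and so $v^2$ is an involution. Let $y\in M_0$. Then $y\in K_f$ and, again by Stage~1, $vyv^{-1}\in K_f$. Therefore
\[v^{\pm1}yf(g)=f(vyg)=vyv^{-1}f(vg)=vyv^{-2}f(g).\]
The positive sign is impossible because $v^2\ne1$, and the negative sign says that $v^2$ commutes with $y$. By the choice of $M_0$, $v^2$ is a central involution of $L$, a contradiction. Thus $B\subseteq K_f$ and $K_f=G$.
\end{proof}

\section{Representations with many orbits}\label{sec4}

In this section the graph is built over a multigraph whose shape alone distinguishes the blocks.

\begin{notation}\label{hyp1}
Fix a sufficiently large absolute constant $h_0\ge10^5$, and then a sufficiently large absolute constant $C_1$. We assume that $G\ne1$, that $km|G|$ is even, and that
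\[3\le k\le m|G|/2,\qquad m\ge C_1\log k,\qquad m(k-2)\ge w(G)+C_1\log k.\]
If $k\le h_0$, let $h:=k$. Otherwise, let $h\equiv k\pmod4$ with $h_0-4<h\le h_0$. Let $q$ be the largest odd integer not exceeding $h$, and let $\ell:=\lceil\log k\rceil$.
\end{notation}

\begin{defi}\label{defX}
We first define an asymmetric graph $W$ of bounded order. Its vertices have valency $h$, except for $2p\ge2q$ \emph{ports} of valency $h-1$, and each component has an even number of ports.
\begin{enumerate}
\item Suppose $k\le h_0$. The components of an asymmetric graph are asymmetric and pairwise non-isomorphic, so Proposition~\ref{ksv} provides $q$ connected asymmetric $h$-regular graphs of distinct orders. In each, replace every vertex by a copy of $\K_h$ whose vertices inherit one edge each. The result is asymmetric, since the inherited edges are those in no triangle. From each, delete an inherited edge which is not a bridge. This preserves asymmetry, since its ends become the only ports. Let $W$ be the disjoint union of these $q$ graphs.
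\item Suppose $k>h_0$. Let $W$ be the disjoint union of asymmetric $(h-1)$-regular graphs $W_1,W_2$, whose orders are the two even numbers in $\{h+3,\ldots,h+6\}$. They exist by Proposition~\ref{ksv}.
\end{enumerate}
Let $n:=m-|VW|$ and number the vertices of $W$ by $n,\ldots,m-1$, one component after another. On $\{0,\ldots,n-1\}$, join $i$ to $i\pm j$ modulo $n$ for each odd $j$ with $3\le j\le q$. If $h$ is even, do the same for $j=1$. If $h$ is odd, add instead the edges $\{2i,2i+1\}$ with $0\le 2i<n-1$. This graph has no triangles. Now, for $0\le i<p$, delete $\{2i,2i+1\}$ and join $2i$ and $2i+1$ to one port each, these two ports lying in the same component of $W$ and each port being used once.

Call the resulting graph $Y$. Its triangles lie in $W$, and the ends of each edge are at bounded distance modulo $m$. All its valencies are $h$, except that $n-1$ has valency $h-1$ when $mk$ is odd. In that case attach a \emph{half-edge}, counting $1$ towards the valency, to $n-1$.

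If $k>h_0$, consider the integers $j$ with $m/100\le j\le0.49m$ and $20\nmid j$. There are at least $0.45m$ of them, and $4\lfloor|G|/2\rfloor\cdot0.45m\ge0.6m|G|>k$. So there are even integers $0\le\mu_j\le|G|$ with $\sum_j2\mu_j=k-h$. Join each $i$ to $i+j$ modulo $m$ by $\mu_j$ parallel \emph{long} edges. In both cases we have obtained a $k$-regular multigraph $X$ on $\{0,\ldots,m-1\}$.
\end{defi}

\begin{defi}\label{defG}
The \emph{basic} edges of $X$ are the edges of $Y$ meeting $W$ and the edges $\{j-q,j\}$ with $q\le j<n$. They form a connected spanning subgraph: the latter connect each residue class modulo $q$, and the former link the classes of $2i$ and $2i+1$ for $0\le i<q$, where $q$ is odd. Choose $2\ell$ other edges of $Y$ and call them \emph{markers}. All remaining edges are \emph{free}. Only $m+O(\log k)$ edges are not free.

Choose a subgroup $H$ with $\ell$ generators and $|H|\ge\min\{k,|G|\}$. From a generating Cayley subset of cardinality $w(G)$, choose one element of each inverse pair outside $H$. This gives an independent set $B$ with $G=\langle H,B\rangle$, consisting of $b$ involutions and $a$ other elements, where $2a+b\le w(G)$.

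While the number $s$ of half-edges is less than $b-3$, cut a free edge of $Y$ into two half-edges, or cut two parallel long edges into four. As long as $s\le b+1$, the number of uncut free edges is at least
\[\frac{mk-s}{2}-m-O(\log k)\ge a+3.\]
So the process can be completed. It ends with $b-3\le s\le b$, or with $(s,b)=(1,0)$, in which case $mk$ is odd and $|G|$ is even.

Label the half-edges by distinct involutions of $B$, or by any involution if $(s,b)=(1,0)$. Place the at most $a+3$ unused elements of $B$ on distinct free edges. Label the other free edges by elements of $H$ so that parallel edges have distinct labels, which is possible because $\mu_j\le|H|$. For $i\le j$, let $B^{i,j}$ be the set of elements of $B$ placed between $i$ and $j$, where $i=j$ refers to half-edges. As $|B^{i,j}|\le k$, we may give the elements of $B$ binary strings of length $\ell$ which are distinct within each $B^{i,j}$. Let $I_c$ be the set of elements of $B$ whose $c$th digit is $1$. Label the markers by $t_{I_1},\ldots,t_{I_\ell}$ and the generators of $H$. Label the basic edges by $1$.

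Let $\G$ be the $G$-graph with an orbit $[i,j,t]$ for each edge or half-edge between $i\le j$ labeled $t$. It is regular of valency $k$.
\end{defi}

\begin{lem}\label{blocks}
Every automorphism of $\G$ fixes every block setwise.
\end{lem}
\begin{proof}
Let $\Omega$ be the union of the blocks $G_i$ with $i\in VW$. It is partitioned into the \emph{copies} $\{g_i\mid i\in VW\}$ of $W$, for $g\in G$. No block contains a triangle, because $T^{i,i}$ is an independent set of involutions. Since $Y$ is a simple graph, a triangle of $\G$ not involving long edges projects onto a triangle of $Y$. Therefore
\begin{equation}\label{triangles}
\text{a triangle of $\G$ not involving long edges lies in a copy of }W.
\end{equation}

\smallskip
\noindent\textsc{Claim:} $\Aut(\G)$ permutes the copies of the components of $W$.
\smallskip

If $k\le h_0$, then $\Omega$ is the set of vertices lying in triangles. There are no half-edges at $W$, so these copies are the components of the subgraph induced on $\Omega$.

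Suppose $k>h_0$. Call a set $Q$ of at least $h$ vertices \emph{dense} if each of its vertices is non-adjacent to at most six others in $Q$. The copies of $W_1$ and $W_2$ are dense, so it suffices to show that every dense set $Q$ lies in one of them. Split $\{0,\ldots,m-1\}$ into $101$ intervals shorter than $m/100$. By~\eqref{triangles}, a clique disjoint from $\Omega$ has at most two vertices over each interval. As $Q$ is a union of seven cliques, $|Q\setminus\Omega|\le1414$. Any two vertices of $Q\cap\Omega$ therefore have a common neighbor in $Q\cap\Omega$. By~\eqref{triangles}, $Q\cap\Omega$ lies in a single copy of $W_1$ or $W_2$.

A vertex $g_i\in Q\setminus\Omega$ would have at least $h-1420$ neighbors in this copy. If $i$ is adjacent in $Y$ to a port, it has just one. Otherwise $i$ is joined to $W$ only by long edges, and it misses at least one of any $20$ consecutive vertices of $W$. Then $g_i$ has at most $0.95(h+6)+1<h-1420$ neighbors in the copy. Hence $Q\subseteq\Omega$.~$_\blacksquare$

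\smallskip
As $W$ is asymmetric, the claim shows that each block in $\Omega$ is fixed. Suppose that $G_i$ is fixed. Long edges have even multiplicity, so the vertices outside $G_i$ with exactly one neighbor in $G_i$ form the blocks joined to $i$ by uncut edges of $Y$. If all but one of these blocks are fixed, then so is the last. Applied to the ports, this shows that $G_0,\ldots,G_{2q-1}$ are fixed. Applied to $i=j-q$, it shows inductively that $G_j$ is fixed for $2q\le j<n$.
\end{proof}

\begin{lem}\label{many}
Under Notation~$\ref{hyp1}$, the graph $\G$ is an $m$-$\mathrm{GRR}$ of $G$ of valency $k$.
\end{lem}
\begin{proof}
By Lemma~\ref{blocks} and the connectedness of the basic edges, each automorphism has the form $g_i\mapsto f(g)_i$. The labels of the markers lie in $K_f$, and so $H\le K_f$. Each non-empty $B^{i,j}$ equals $T^{i,j}\setminus H$ and is therefore $f$-invariant. Hence $B$ and $B^\pm$ are $f$-invariant, and by Lemma~\ref{geodesic} so is each $I_c=B\cap I_c^\pm$. The sets $B^{i,j}$ and $I_c$ separate the elements of $B$. Thus $B\subseteq K_f$ and $K_f=G$.
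\end{proof}

\section{Representations with few orbits}\label{sec5}

When $m$ is small, there are too few pairs of blocks to give each marker its own. We recognize the markers through the function $\nu$ instead.

\subsection{Part 1: Recording a coloring}

\begin{lem}\label{step}
There is an absolute integer $c_0$ with the following property. Let $e=[i,j,t]$ be an edge orbit of a $G$-graph, and let $F\subseteq G$ contain $1$ and all labels. Suppose that $G$ has an abelian subgroup of order greater than $(2|F|+18)^{20}$. Then we can add at most nine edge orbits within $G_i\cup G_j$, with labels outside $F$, so that:
\begin{enumerate}
\item every edge lies in at most $c_0$ new copies of $\K_5$, and every new edge and every edge of $e$ lies in at least one;
\item an old edge lying in a new $\K_5$ belongs to $e$, or else $i=j$, $t$ has even order and the edge belongs to $[i,i,t^2]$.
\end{enumerate}
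\end{lem}
\begin{proof}
If $i=j$ and $t$ has odd order, choose $u$ with $u^2=t$. Otherwise let $u:=1$. Apply Lemma~\ref{near} to the word $x^2$ and the sixteen products of two of the words $(xu)^{\pm1}$, $(tu^{-1}x^{-1})^{\pm1}$. We get a set $U$ with $|U|>(|F|+18)^3$. For $x_1,x_2,x_3\in U$, add the orbits
\[[i,i,x_au],\qquad[i,j,tu^{-1}x_a^{-1}],\qquad[i,i,x_ax_b^{-1}]\qquad(a,b\in\{1,2,3\},\ a\ne b).\]
Their labels are given by $18$ words. By the size of $U$, we may choose the $x_a$ so that no linear product of three factors, each one of these words or an element of $F$, equals $1$. Applying this with a factor $1$ shows that the new labels lie outside $F$. In particular, $1_i,t_j,(x_1u)_i,(x_2u)_i,(x_3u)_i$ are distinct. They form a $\K_5$ meeting $e$ and all new orbits.

By our choice, no triangle has exactly one new edge. So the new edges of a new $\K_5$ form a connected spanning subgraph of it. Each vertex is on at most $18$ new edges, and (1) follows.

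An old edge in a new $\K_5$ lies in a triangle with two new edges. The words labeling these two edges involve the same variables, since the relation given by the triangle is not linear. If there are two variables, the old edge lies within $G_i$ and has label $1$ or $(x_ax_b^{-1})^{\pm2}$. This label is in $F$, so it is $1$ by the choice of $U$, which is absurd. Hence there is one variable $x_a$. The old label is $\omega(x_a)$ for one of our sixteen products $\omega$, and it therefore equals $\omega(1)$.

If $i=j$ and $t$ has odd order, then $\omega(1)\in\{1,t,t^{-1}\}$ and the old edge belongs to $e$. Otherwise $u=1$. Replacing $x_a$ by $1$ turns the path formed by the two new edges into a walk with the same ends, each of whose two steps is stationary or follows an edge of $e$. If $i\ne j$, then $e$ is a matching and the old edge belongs to $e$. If $i=j$, it belongs to $e$ or to $[i,i,t^2]$.
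\end{proof}

\begin{lem}\label{color}
Let $\gamma\geq 2$ and let $n$ be sufficiently large in terms of $\gamma$. Suppose that $G$ has an abelian subgroup of order at least $n^{21}$. Let $\Sigma$ be a $G$-graph with at most $n$ edge orbits, some of which, including all exposed ones, have a color in $\{1,\ldots,\gamma-1\}$. By adding $O_\gamma(1)$ edge orbits within $G_i\cup G_j$ for each colored orbit $[i,j,t]$, we can obtain a $G$-graph $\Sigma'$ of the same parity in which:
\begin{enumerate}
\item $\nu(e)=0$ if and only if $e$ is an uncolored orbit of $\Sigma$;
\item for $1\le c<\gamma$, an orbit $e$ has color $c$ if and only if $\lfloor\nu(e)/(2c_0)\rfloor\equiv c\pmod\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Treat the colored orbits in turn, those with labels of larger order first. If $e$ has color $c$, apply Lemma~\ref{step} to $e$ until the residue of $\nu(e)$ modulo $2c_0\gamma$ lies in $[(2c+1)c_0,(2c+2)c_0)$. Each step increases $\nu(e)$ by at least $1$ and at most $c_0$, so $2c_0\gamma$ steps suffice. At each step, let $F$ consist of $1$, the current labels and the squares of the labels of $\Sigma$. Then $|F|=O_\gamma(n)$, so Lemma~\ref{step} applies.

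Suppose that a step for $e=[i,j,t]$ creates a $\K_5$ through an old orbit other than $e$. This orbit is $[i,i,t^2]$, with $t$ of even order, and it belongs to $\Sigma$ by the choice of $F$. The triangle $\{1_i,t_i,(t^2)_i\}$ shows that it is exposed in $\Sigma$. So it is colored, and it is treated after $e$. Consequently, at the end every colored orbit has $\nu$ in its prescribed interval, every added orbit has $1\le\nu\le c_0$, and every uncolored orbit of $\Sigma$ has $\nu=0$ by~\eqref{exposed}.

If the parity has changed, choose a step which changed it and delete the orbits added in that step. No $\K_5$ created in another step uses their edges. So, among the remaining orbits, $\nu$ changes only on at most two colored ones, and it drops by at most $c_0$. Properties (1) and (2) still hold.
\end{proof}

\subsection{Part 2: Small valencies}

\begin{lem}\label{sparse}
There is an absolute constant $C_2$ with the following property. Suppose that $km|G|$ is even and
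\[C_2m\le k\le(\log|G|)^{20},\qquad mk\ge w(G)+C_2(m+\log k).\]
If $m=1$, suppose also that $G$ is neither abelian of exponent greater than $2$ nor generalized dicyclic. Then $G$ has an $m$-$\mathrm{GRR}$ of valency $k$.
\end{lem}
\begin{proof}
For large $C_2$, the integer $k$ is large, $w(G)\le mk\le k^2$, and by Proposition~\ref{pyber} $G$ has an abelian subgroup of order at least $k^{42}$. If $|G|$ is even, fix an involution $z$. Otherwise let $z:=1$. We keep $z$ in reserve to adjust the parity.

\smallskip
\noindent\textsc{Claim 1:} If $m=1$ and $G$ is non-abelian, there are non-commuting $a,b\in G$ and a set $R\subseteq G\setminus\{1,z\}$ of bounded size such that $a,b\in K_f$ whenever $\{y\}^\pm$ is $f$-invariant for every $y\in R$.
\smallskip

Let $L=\langle P\rangle$, with $|P|\le4$, be given by Lemma~\ref{four}, and choose non-commuting $a,b\in L$. Suppose that $\{y\}^\pm$ is $f$-invariant for every $y\in P^{\le3}$. For each $g\in G$, the map $v\mapsto f(vg)f(g)^{-1}$ is a permutation of $L$ fixing $1$, and it is the identity by Proposition~\ref{ls}. So $L\le K_f$, and we may take $R:=P^{\le3}$ unless this set contains $z$. In that case put
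\[Q(x):=\{x\}^\pm\{x^{-1}z\}^\pm=\{z,\ xzx,\ x^{-2}z,\ x^{-1}zx\}.\]
Choose any $x\notin\{1,z\}$. Lemma~\ref{near} with $F=Q(x)$ gives $x'\notin\{1,z\}$ with $Q(x)\cap Q(x')=\{z\}$. We may thus replace $z$ by $x,x^{-1}z,x',x'^{-1}z$.~$_\blacksquare$

\smallskip
In all other cases, set $R:=\emptyset$ and $a:=b:=1$. Take $S$ and $M$ from Proposition~\ref{rigid}. Add to $M$ the set $R\cup\{z\}$ and $O(\log k)$ further elements, so that $H:=\langle M\rangle$ has order at least $k^3$. Write $M=\{t_1,\ldots,t_r\}$, where $r=O(\log k)$. Consider the following sets of words in $x_1,\ldots,x_{2r}$:
\begin{gather*}
D_1:=\{x_1\},\qquad D_2:=\{x_j\mid j\le2r\},\qquad D_3:=\{x_{j+1}x_j\mid j<2r\},\\
D_4:=\{t_jx_j\mid j\le r\},\qquad D_5:=\{t_jx_{r+j}\mid j\le r\}.
\end{gather*}
A \emph{term} is an element of $S\cup R\cup\{1,z,a,b,ab\}$, a word $cd$ with $c\in\{1,a,b,ab\}$ and $d\in D_1\cup\cdots\cup D_5$, or the inverse of one of these. There are $O(k^2)$ terms and $|G|\ge k^{42}$. So we may fix values of the $x_j$ in $G$ such that
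\begin{equation}\label{generic}
\text{no linear product of at most four terms equals }1.
\end{equation}
In particular, the words $cd$ take values outside $S\cup\{1,z\}$.

We define a $G$-graph $\Sigma$. Its \emph{special} orbits form a bounded number of families, as follows.
\begin{itemize}
\item If $m=1$: the family $\{[0,0,y]\}$ for each $y\in R$, and the family $\{[0,0,cd]\mid d\in D_l\}$ for each $c\in\{1,a,b,ab\}$ and each $l$.
\item If $m\ge2$: the families $\{[0,0,x_1]\}$ and $\{[i,i+1,1]\mid0\le i\le m-2\}$, and the family $\{[0,1,d]\mid d\in D_l\}$ for each $l$.
\end{itemize}
Its \emph{plain} orbits are the $[i,i,s]$ with $s\in S_i$, where $S_0,\ldots,S_{m-1}$ is a partition of $S\setminus H$ into Cayley subsets, to be chosen below. So far $z$ labels no orbit within a block. If the parity of $\Sigma$ differs from that of $mk$, then $|G|$ is even, and we add $\{[0,0,z]\}$ as one more special family. No orbit is both plain and special.

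\smallskip
\noindent\textsc{Claim 2:} Only $O(\log k)$ plain orbits are exposed, and they lie within blocks $G_i$ with $i\le1$.
\smallskip

Take a triangle with exactly one edge in the plain orbit $[i,i,s]$. By the minimality of $S$, its other two edges are not both plain. If $i\ge2$, the edges within $G_i$ are plain and no vertex outside $G_i$ has two neighbors in $G_i$. So $i\le1$.

Suppose that one of the other edges is plain, with label $s'\notin\{s\}^\pm$. By~\eqref{generic}, the special label involves no variable, so there are $O(1)$ choices for it. It is a product of an element of $\{s\}^\pm$ and an element of $\{s'\}^\pm$, and by the minimality of $S$ it determines $\{s,s'\}^\pm$. Suppose instead that both other edges are special. By~\eqref{generic}, their labels involve the same set of variables. There are $O(r)$ such sets, each shared by $O(1)$ special labels, so there are $O(r)$ choices for $s$.~$_\blacksquare$

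\smallskip
Color each special orbit by the set of families containing it, and give the exposed plain orbits one further color. Let $\Sigma'$ be given by Lemma~\ref{color} with $n=k^2$. The valency of $1_i$ in $\Sigma'$ is $|S_i|+O(\log k)$ for $i\le1$ and $|S_i|+O(1)$ for $i\ge2$, with constants independent of the partition. By our hypotheses, we can therefore choose the partition so that all valencies are at most $k$.

Next we raise the valencies to $k$. We add one orbit $[i,j,y]$ at a time, where $y\in H$ and $y_j$ is at distance at least $3$ from $1_i$ in the current graph. This excludes at most $k^2+1$ elements $y$. When added, such an orbit is not exposed, so it creates no $\K_5$. As $\Sigma'$ has the parity of $mk$, the blocks whose valency differs from $k$ by an odd number can be paired, and we add one orbit between the blocks of each pair. All deficits are now even. Either the involutions of $H$ or its elements of order greater than $2$ number at least $(k^3-1)/2>k^2+1$. Using orbits $[i,i,y]$ with $y$ of that kind only, we reach a $k$-regular $G$-graph $\G$.

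Let $\varphi\in\Aut(\G)$. Since $\varphi$ preserves the number of copies of $\K_5$ on each edge, it preserves the edge set of each special family. It also preserves the subgraph formed by the plain orbits and the orbits added in the last paragraph, these being the orbits with $\nu=0$ or with the further color.

\smallskip
\noindent\textsc{Claim 3:} $\varphi$ has the form $g_i\mapsto f(g)_i$, and $D_1,\ldots,D_5$ are $f$-invariant.
\smallskip

If $m\ge2$, the orbit $[0,0,x_1]$ shows that $\varphi$ fixes $G_0$, the orbits $[i,i+1,1]$ give the form of $\varphi$, and the families $\{[0,1,d]\mid d\in D_l\}$ give the invariance. If $m=1$, each $(cD_l)^\pm$ is $f$-invariant, which suffices when $G$ has exponent $2$. Otherwise $a,b\in K_f$ by Claim~1, and it is enough to prove that
\[D_l=\bigcap_{c\in\{1,a,b,ab\}}c^{-1}(cD_l)^\pm.\]
An element of the right side outside $D_l$ is $d^{-1}$ for some $d\in D_l$. For each $c$, we then have $cd^{-1}=(cd')^{-1}$ with $d'\in D_l$. Distinct words of $D_l$ have distinct sets of variables, so~\eqref{generic} gives $d'=d$, that is, $dcd^{-1}=c^{-1}$. But conjugation cannot invert all of $a,b,ab$, because $ab\ne ba$.~$_\blacksquare$

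\smallskip
By~\eqref{generic}, for $j<2r$ the set $D_2\cap D_3x_j^{-1}$ consists of $x_{j+1}$ and possibly $x_{j-1}$. As $x_1\in K_f$, induction shows that every $x_j$ lies in $K_f$. Again by~\eqref{generic},
\[D_4x_j^{-1}\cap D_5x_{r+j}^{-1}=\{t_j\}\qquad(j\le r).\]
Thus $M\subseteq H\le K_f$. The labels of the subgraph described just before Claim~3 form an $f$-invariant set, which agrees with $S$ outside $H$. Hence $S$ is $f$-invariant, and $K_f=G$ by Proposition~\ref{rigid}.
\end{proof}

\subsection{Part 3: Large valencies}

We place a given sparse graph inside a random one, with correlations chosen so that its edges lie in more triangles than the others.

\begin{lem}\label{dense}
Let $\lambda:=\log|G|$ be sufficiently large and let $m\le\lambda^2$. Let $\Sigma$ be an $h$-regular $G$-graph with $1\le h\le\lambda^2$. If $k\equiv h\pmod2$ and $\lambda^{20}\le k\le m|G|/2$, then there is a $k$-regular $G$-graph $\G$ with $\Aut(\G)\le\Aut(\Sigma)$.
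\end{lem}
\begin{proof}
Set $N:=m|G|$, $\Delta:=\lambda^3\sqrt k$ and $p:=(k-2\Delta)/N\le1/2$. As $\lambda\to\infty$, we have
\begin{equation}\label{sizes}
h^2=o(\Delta),\qquad\Delta=o(k/h),\qquad\Delta=o(|G|).
\end{equation}
Consider the orbits of $G$ on unordered pairs of vertices. Two distinct orbits are \emph{linked} if they contain pairs $ux$ and $vx$ with $uv$ an edge of $\Sigma$. Each orbit is linked to at most $2h$ others. Give every two linked orbits one common coin, and add private coins so that each orbit has exactly $2h$. Toss the coins independently, with probability $\theta$ of heads, where $(1-\theta)^{2h}=1-p$. Let $\G_0$ be the union of the orbits with at least one head, and let $I_{uv}$ be the indicator that $uv$ is an edge of $\G_0$. Thus $\mathbb E I_{uv}=p$.

The covariance of two indicators is $p(1-p)$ if their orbits are equal, $(1-p)^2\theta/(1-\theta)$ if they are linked, and $0$ otherwise. As $\theta\ge p/(2h)$, in the first two cases it lies between $p/(8h)$ and $p$. The expected number of common neighbors of $u$ and $v$ is $(N-2)p^2+\rho(u,v)$, where
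\[\rho(u,v):=\sum_{x\ne u,v}\operatorname{Cov}(I_{ux},I_{vx}).\]
If $uv$ is an edge of $\Sigma$, then $\rho(u,v)\ge(N-2)p/(8h)\ge k/(10h)$. On the other hand, for each $u$,
\[\sum_{v\neq u}\rho(u,v)\le N\cdot2(2h+1)p\le6hk.\]
Call $uv$ \emph{heavy} if $\rho(u,v)\ge k/(20h)$. This notion is $G$-invariant, the edges of $\Sigma$ are heavy, and each vertex lies in at most $120h^2$ heavy pairs.

Consider, in $\G_0$, the valency of each vertex, its number of neighbors in each block, and the number of common neighbors of each pair. Each of these $O(N^2)$ variables has mean at most $k$ and is a sum of indicators, each of which shares coins with $O(h)$ others. So it splits into $O(h)$ sums of mutually independent indicators. By Chernoff's inequality, each such sum is within $O(\sqrt{k\log N})$ of its mean, except with probability at most $N^{-10}$. Since $h\sqrt{k\log N}=o(\Delta)$, we may fix $\G_0$ so that all the variables are within $\Delta/2$ of their means.

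Delete the heavy edges of $\G_0$. If the parity is now odd, delete a half orbit as well. Then add $\Sigma$. The resulting graph has the parity of $mh$, hence of $mk$, and its valencies lie between $k-3\Delta$ and $k-\Delta$. Each vertex forms a non-heavy non-edge with at least $|G|/2-\Delta>4\Delta$ vertices of each block, and we use only such pairs to finish. Pair the blocks with odd deficit and add one orbit for each pair. Then fill the remaining even deficits within the blocks, which is possible because a Cayley subset contains Cayley subsets of every smaller even cardinality. This gives a $k$-regular $G$-graph $\G$ whose heavy edges are exactly those of $\Sigma$.

Each neighborhood in $\G$ differs from that in $\G_0$ by $O(\Delta)$ vertices. So $u$ and $v$ have $(N-2)p^2+\rho(u,v)+O(\Delta)$ common neighbors in $\G$. By~\eqref{sizes}, the edges of $\Sigma$ are precisely the edges of $\G$ lying in more than $(N-2)p^2+3k/(40h)$ triangles.
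\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\begin{proof}
Choose $C$ large in terms of $C_1$ and $C_2$. Passing to the complement, we may assume $k=k^*$. If $G=1$, then $m^2\ge C$ and Proposition~\ref{ksv} applies. If $G\ne1$ and $m\ge C_1\log k$, then Lemma~\ref{many} applies.

Suppose $m<C_1\log k$. Then $k>C/C_1$ is large, so $k\ge C_2m$. Also $C\log k\ge C_2(m+\log k)$. Let $\lambda:=\log|G|$. If $k\le\lambda^{20}$, then Lemma~\ref{sparse} applies.

Finally, suppose $k>\lambda^{20}$. From $k\le m|G|<C_1|G|\log k$ we get $k\le|G|^2$. So $\lambda$ is large and $m<2C_1\lambda$. Choose $h\equiv k\pmod2$ with $\lambda^2-2\le h\le\lambda^2$. As $w(G)\le2\lambda$, Lemma~\ref{sparse} gives an $m$-GRR of valency $h$. Lemma~\ref{dense} then gives one of valency $k$.
\end{proof}

\section{Necessary conditions and the least valency}\label{sec6}

\begin{proof}[Proof of Theorem~$\ref{converse}$]
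Let $\G$ be an $m$-GRR of valency $k$, viewed as a $G$-graph. Counting edges shows that $km|G|$ is even, and we may assume $k=k^*$. A regular graph of valency at most $2$ on at least three vertices has a non-identity automorphism fixing a vertex, so $k\ge3$. This settles the case $|G|\le2$.

Suppose $|G|\ge3$. If $\G$ were disconnected, semiregularity would force its components to be asymmetric, and two of them could be isomorphic only if there were no others. This gives $|G|\le2$. So $\G$ is connected.

Choose $m-1$ edge orbits forming a spanning tree on the blocks. After renaming $g_i$ as $(c_ig)_i$ for suitable $c_i\in G$, these orbits have label $1$. Let the remaining orbits consist of $s$ half orbits and $\beta$ others. Their labels generate $G$, and hence
\[w(G)\le2\beta+s=mk-2(m-1)=m(k-2)+2.\]

Now let $G=\mz_2^w$, so that $w(G)=w$. The linear relations among the labels of these $\beta+s$ orbits form a subspace $R$ of $\mathbb F_2^{\beta+s}$ of dimension $\rho=\beta+s-w$. Suppose that two half orbits within the same block define the same coordinate function on $R$. Interchanging the two coordinates fixes $R$, and so induces an automorphism $\alpha\ne1$ of $G$ which interchanges their labels and fixes the label of every other orbit. Then $g_i\mapsto\alpha(g)_i$ is a non-identity automorphism of $\G$ fixing $1_0$, a contradiction.

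Hence each block contains at most $2^\rho$ half orbits. Some block contains at least $s/m\ge k-2-2\beta$ of them, and so
\[k\le2^\rho+2\beta+2\le3\cdot2^{\beta+\rho}.\]
Since $\beta+\rho=m(k-2)+2-w$, we conclude that $m(k-2)>w+\log k-4$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{least}$]
The lower bound follows from Theorem~\ref{converse}. Write $w:=w(G)$, and let $k$ be the least even integer with $m(k-2)\ge w+C'\log(2+w/m)$. Then $4\le k\le(C'+2)(2+w/m)$. For a sufficiently large absolute constant $C'$, this gives $C\log k\le C'\log(2+w/m)$. If $k\le(m|G|-1)/2$, then $\kappa\le k$ by Theorem~\ref{main}. Otherwise, any $m$-GRR of $G$ or its complement has valency less than $k$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{all}$]
The conditions are necessary by Theorem~\ref{converse}. If they hold, then $k^*\ge3$ and
\[m(k^*-2)\ge w(G)+2C(k^*-2)\ge w(G)+C\log k^*,\]
so Theorem~\ref{main} applies.
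\end{proof}

\end{document}
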